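\documentclass[prx,onecolumn]{revtex4-2}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\conn}{\leftrightarrow}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Giant blossoms and the percolation backbone in maximum-density dimer packings of the site-diluted kagome lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhola and Damle~\cite{BD} recently proved that an odd cluster of the site-diluted kagome lattice is a single $\calR$-type region of the Gallai-Edmonds decomposition. They studied the blossoms inside this region numerically and left open the problem of proving anything about their size or number. Here, we solve this problem throughout the percolating phase. The blossoms form an explicit tree. At every dilution $n_v$ below the percolation threshold, the largest cluster is odd with probability tending to $1/2$, and it then contains exactly one giant blossom. The fraction of the cluster in this blossom converges to a positive limit, equal to $1-8n_v^3+8n_v^4+O(n_v^5)$ at low dilution. Our main theorem is that the density of the giant blossom equals that of the percolation backbone up to constant factors, uniformly all the way to the threshold. At the threshold, the size of a blossom is likewise governed by the probability of two disjoint arms. The giant blossom thus occupies a vanishing fraction of the cluster as the threshold is approached, although the $\calR$-type region always occupies all of it. The existence of the giant blossom and the vanishing of its fraction also hold on the pyrochlore and hyperkagome lattices.
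\end{abstract}
\maketitle

\section{Introduction}

Dimer coverings of a lattice describe the short-range singlet states of quantum antiferromagnets. Once some sites are removed at random, a complete covering may no longer exist. The natural objects are then the maximum-density dimer packings, or maximum matchings, which leave as few sites as possible unmatched. These unmatched sites are the monomers.

The structure theory of Gallai and Edmonds~\cite{LP} determines where monomers can go. It has been used to divide diluted lattices into monomer-carrying $\calR$-type regions and perfectly matched $\calP$-type regions~\cite{BBID,Damle}. Within an $\calR$-type region, the sites available to monomers are grouped into blossoms. On the triangular lattice, numerical work finds that these regions have a percolation transition of their own, well inside the geometrically percolated phase~\cite{Chaos}.

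The kagome lattice behaves differently. Ansari and Damle~\cite{AD} argued that monomers signal vacancy-induced local moments in resonating valence bond spin liquids, and observed that a cluster of the site-diluted kagome lattice has at most one monomer. Bhola and Damle~\cite{BD} then proved that each even cluster is one $\calP$-type region and each odd cluster is one $\calR$-type region. Their theorem gives no information about the interior of this region. They found numerically that a single blossom fills most of it at low dilution, and noted the absence of rigorous results on the largest blossom, the number of blossoms, and the number of odd-type sites.

Here, we determine these quantities. We first describe the decomposition of an arbitrary odd cluster and the distribution of its monomer. We then show that all three quantities obey laws of large numbers in the whole percolating phase, and that a giant blossom appears exactly at the geometric threshold. Our main result concerns its critical behavior. If $\theta_B$ is the density of the giant blossom, $\theta_2$ that of the backbone, and $\theta$ that of the infinite cluster, then on the kagome lattice
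\begin{equation}
\theta_2\le\theta_B\le C\,\theta_2\le C'\,\theta^2
\label{eq:main}
\end{equation}
with constants independent of the dilution.

The middle inequality is the substantial one. A blossom can extend through any number of single-site bottlenecks, provided that each has the right parity, and near the threshold most of the cluster lies behind such bottlenecks. We show that the parity requirement costs a factor exponentially small in their number. We then show that all the sites which meet it add at most a constant multiple of the backbone's mass.

Section~\ref{sec:GE} collects the facts and notation we need. Section~\ref{sec:single} treats a single cluster, and Sec.~\ref{sec:limit} the thermodynamic limit. Section~\ref{sec:critical} proves Eq.~\eqref{eq:main}, extends some of its consequences to three dimensions, and relates our results to earlier work.

\section{Gallai-Edmonds decomposition: blossoms and parent lattices}
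\label{sec:GE}

A site of a finite graph is \emph{even-type} if some maximum matching leaves it unmatched. It is \emph{odd-type} if it is not even-type but has an even-type neighbor, and \emph{unreachable} otherwise. The \emph{blossoms} are the connected components of the subgraph induced by the even-type sites. By the Gallai-Edmonds theorem~\cite{LP}, the number of monomers equals the number of blossoms minus the number of odd-type sites. An $\calR$-type region is a connected component of the graph of even-type and odd-type sites, after the links between two odd-type sites are dropped.

A graph is \emph{claw-free} if no site has three pairwise nonadjacent neighbors. Deleting sites preserves this property. Sumner~\cite{Sumner} and Las Vergnas~\cite{LV} proved that a connected claw-free graph with an even number of sites has a perfect matching.

The kagome, checkerboard, pyrochlore and hyperkagome lattices are the line graphs of the honeycomb, square, diamond and Laves lattices, respectively, and are therefore claw-free. We call the latter the \emph{parent lattices}. A parent $\calH$ has dimension $d\in\{2,3\}$ and degree $\Delta\in\{3,4\}$. It is vertex-transitive, edge-transitive and 3-connected. Each \emph{site} of the line graph is an \emph{edge} of $\calH$, and we call this edge open if the site survives. Site dilution is thus bond percolation on $\calH$ with
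\[
p=1-n_v,\qquad q=1-p=n_v .
\]
The threshold is denoted by $p_c$; for the kagome lattice $p_c=1-2\sin(\pi/18)$~\cite{Wierman}. The size of a cluster is its number of sites, that is, of open edges.

We write $\omega$ for the set of open edges and $\omega\setminus f$ for the configuration with $f$ closed. An open edge $f$ is a \emph{bridge} if its endpoints lie in different clusters of $\omega\setminus f$. These two clusters are its \emph{sides}. We fix a vertex $o$ of $\calH$, and write $B_r(u)$ for the ball of radius $r$ around $u$ in the graph metric. We put $B_r=B_r(o)$ and let $S_r$ be the set of vertices at distance $r$ from $o$. The annulus $(r,r')$ around $u$ consists of the edges with both endpoints at distance between $r$ and $r'$ from $u$.

We use two standard inequalities~\cite{Grimmett}. Increasing events are positively correlated (Harris). The probability that several increasing events are certified by disjoint sets of open edges is at most the product of their probabilities (van den Berg and Kesten, or BK). The letters $c,C$ denote positive constants that may change from line to line.

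\section{Theorems on the decomposition of a single cluster}
\label{sec:single}

\subsection{On claw-free clusters}

\begin{theorem}
\label{thm:tree}
Let $\calC$ be a connected claw-free graph with an odd number of sites.
\begin{enumerate}
\item[(a)] A site $v$ is odd-type if $\calC-v$ consists of two components of odd size. Every other site is even-type.
\item[(b)] Each odd-type site is adjacent to exactly two blossoms. Regarded as links between blossoms, the odd-type sites form a tree that spans all the blossoms.
\item[(c)] Two even-type sites are in the same blossom if and only if no odd-type site separates them.
\end{enumerate}
\end{theorem}

\begin{proof}
By claw-freeness, $\calC-v$ has at most two components. If none is odd, the theorem of Sumner and Las Vergnas gives a perfect matching of $\calC-v$. This applies to any leaf of a spanning tree. Hence maximum matchings have one monomer, and $v$ is even-type exactly when $\calC-v$ has no odd component.

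In the remaining case there are two odd components $K$ and $K'$. Both $K+v$ and $K'+v$ have perfect matchings, which pair $v$ with some $x\in K$ and $x'\in K'$. Take their union and drop the dimer $vx$. Only $x$ is now unmatched, so $x$ is even-type. The same holds for $x'$. Thus $v$ is odd-type, which proves (a).

The neighbors of $v$ in $K$ are pairwise adjacent, since two nonadjacent ones would form a claw with $x'$. So $v$ is adjacent to exactly one blossom in $K$, and similarly in $K'$. As $v$ separates these two blossoms, the graph in (b) has no cycle. There is one monomer, so this graph has one more node than it has links. It is therefore a tree.

Sites in the same blossom are joined by a path of even-type sites. For sites in different blossoms, take a link $v$ on the tree path between them. The two subtrees left by deleting $v$ give connected subsets of $\calC-v$, one meeting $K$ and the other $K'$. Hence $v$ separates the two sites, which proves (c).
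\end{proof}

Parts (a) and (b) contain the result of Ref.~\cite{BD} that $\calC$ is a single $\calR$-type region. In a line graph, part (a) says that \emph{the odd-type sites of an odd cluster are the bridges whose two sides have odd size}.

\subsection{On the position of the monomer}

\begin{theorem}
\label{thm:monomer}
Let $\calC$ be an odd cluster of the site-diluted kagome or hyperkagome lattice, whose parent cluster has $\mu$ independent cycles. The number of maximum matchings with the monomer on $e$ is $2^{\mu-1}$ if $e$ is not a bridge, $2^{\mu}$ if $e$ is a bridge with sides of even size, and zero otherwise.
\end{theorem}

\begin{proof}
We use a known count~\cite{EZ,YZ}. Consider a connected graph of maximum degree at most three, with $m$ edges and $k$ vertices. A dimer of its line graph pairs two edges at a common vertex; orient both toward that vertex. This identifies perfect matchings with orientations in which all in-degrees are even. The $k$ parity conditions have rank $k-1$ modulo two, and are consistent exactly when $m$ is even. There are then $2^{m-k+1}$ solutions.

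Apply this to the parent cluster with $e$ deleted. If $e$ is not a bridge, we get one graph with $\mu-1$ independent cycles. Otherwise we get two graphs with $\mu$ in total.
\end{proof}

By Theorem~\ref{thm:tree}(b), more than half the sites are even-type. In a uniformly random maximum matching, each even-type site therefore hosts the monomer with probability between $1/(2|\calC|)$ and $4/|\calC|$. So the mass fraction of a blossom is also, up to these factors, the probability of finding the monomer in it.

\section{Structure of the $\calR$-type region in the thermodynamic limit}
\label{sec:limit}

Work first on the infinite parent lattice. If a bridge $f$ of an infinite cluster has a finite side, we say that $f$ \emph{cuts off} itself and all the edges in that side. We call $f$ an \emph{odd bridge} if this side has odd size. For a fixed edge $e$ at $o$, define
\begin{align*}
\theta&=\Prob(e\text{ is in an infinite cluster}),\\
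\theta_O&=\Prob(e\text{ is an odd bridge of an infinite cluster}),\\
\theta_B&=\Prob(e\text{ is in an infinite cluster and no odd bridge cuts it off}),\\
\theta_2&=\Prob(e\text{ is in an infinite cluster and no bridge cuts it off}).
\end{align*}
The last quantity is the density of the backbone, and $\theta_2\le\theta_B$. For $p>p_c$ we set $\phi_B=\theta_B/\theta$ and $\phi_O=\theta_O/\theta$.

Let $\calN$ be the increasing event that $o\conn\infty$ even after any one edge is deleted. Then
\begin{equation}
\Prob(\calN)/\Delta\le\theta_2\le\Prob(\calN),\qquad
\theta\le\Prob(o\conn\infty)\le\theta/p .
\label{eq:basic}
\end{equation}
The first bound holds because, on $\calN$, no bridge cuts off the first edge of an infinite self-avoiding open path from $o$. The last follows from the Harris inequality, and the other two are immediate.

\begin{theorem}
\label{thm:limit}
Consider any of the four lattices and fix $p_c<p<1$. Let $\calC$ be the largest cluster of a periodic sample with $L^d$ unit cells. Then $\phi_B>0$, and the following hold as $L\to\infty$.
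\begin{enumerate}
\item[(a)] The probability that $|\calC|$ is odd tends to $1/2$.
\item[(b)] Given that $|\calC|$ is odd, the fraction of $\calC$ in its largest blossom converges in probability to $\phi_B$. The number of odd-type sites and the number of blossoms, divided by $|\calC|$, both converge in probability to $\phi_O$. With probability tending to one, all other blossoms have diameter $O(\ln^3L)$.
\end{enumerate}
On the kagome lattice, moreover, as $n_v\to0$,
\begin{equation}
\phi_B=1-8n_v^3+8n_v^4+O(n_v^5),\qquad \phi_O=4n_v^3-4n_v^4+O(n_v^5).
\label{eq:series}
\end{equation}
\end{theorem}

\begin{proof}
We use two results of Contreras, Martineau and Tassion (Theorem~1.1 and Proposition~1.3 of Ref.~\cite{CMT}), valid for $p>p_c$ on every transitive graph of polynomial growth with $d\ge2$. First, the radius of a finite cluster has an exponential tail. Second, for large $\ell$, the following event has probability at least $1-e^{-\sqrt\ell}$: an open path joins $B_{\ell/10}$ to the boundary of $B_\ell$, and at most one cluster of the configuration in $B_{\ell/2}$ joins $B_{\ell/5}$ to the boundary of $B_{\ell/2}$.

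\begin{itemize}
\item \textbf{Positivity.}
Suppose that an open edge $f$ lies on every open path from $o$ to infinity. Closing it leaves $o$ in a finite cluster that touches $f$, and changes the probability of the configuration by a factor $q/p$. By the exponential tail, the expected number of such edges is finite. So when $o\conn\infty$, almost surely either there is none or there is a last one. In the second case, the far endpoint of the last one stays connected to infinity after any single deletion. By transitivity $\Prob(\calN)>0$, and Eq.~\eqref{eq:basic} gives $\theta_B\ge\theta_2>0$.

\item \textbf{Uniqueness after one deletion.}
Set $\ell=\lceil\ln^3L\rceil$. Call a cluster \emph{long} if its diameter in the graph metric of the sample exceeds $\ell$, and \emph{short} otherwise. Suppose that the event above holds around every vertex $x$, and let $K_x$ be the cluster containing its path. Any cluster that meets $B_{\ell/5}(x)$ and leaves $B_{\ell/2}(x)$ equals $K_x$. Hence $K_x=K_y$ for neighbors $x,y$, and there is at most one long cluster. This fails with probability $O(L^de^{-\sqrt\ell})$.

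Conditioning an edge to be closed multiplies any probability by at most $1/q$. So, outside an event of probability $O(L^{2d}e^{-\sqrt\ell})=o(1)$, the configuration $\omega$ and all the configurations $\omega\setminus f$ have at most one long cluster each.

\item \textbf{Counting.}
In the events defining $\theta$, $\theta_O$ and $\theta_B$, replace ``infinite'' by ``long'' and ``finite'' by ``short''. The new events depend only on edges within distance $O(\ell)$ of $e$, so their probabilities in the sample equal those in $\calH$. In $\calH$, their indicators converge to the original indicators as $\ell\to\infty$. The fraction of edges of the sample satisfying each new event has variance $O(\ell^d/L^d)$. These fractions therefore converge in probability to $\theta$, $\theta_O$ and $\theta_B$.

Short clusters have $O(\ell^d)$ edges. Thus, with probability tending to one, $\calC$ is the unique long cluster and each of its bridges has exactly one short side. Suppose also that $|\calC|$ is odd. By Theorem~\ref{thm:tree}, the odd-type sites are then the bridges whose short side is odd. The sites that none of these bridges cuts off lie in the long side of every one of them, and so form exactly one blossom. Every other blossom lies within a short side. The number of blossoms exceeds the number of odd-type sites by one. This proves (b), once (a) shows that the conditioning event has probability bounded away from zero.

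\item \textbf{Parity.}
Fix a cycle of $\calH$ with one marked edge, and choose at least $cL^d$ edge-disjoint translates of it in the sample. Call a translate \emph{ready} if its unmarked edges are open. Condition on all edges except the marked edges of ready translates. These remain independent, and their states do not affect which vertices are connected. In particular, the cluster with the most vertices (ties being broken by a fixed rule) has a determined vertex set. It is $\calC$ with probability tending to one.

If this cluster contains $Y$ ready translates, the conditional probability that its size is odd differs from $1/2$ by $|1-2p|^Y/2$. By the Harris inequality, each translate is ready and in a long cluster with probability bounded below. The variance estimate above then shows that $Y\to\infty$ in probability, which proves (a).

\item \textbf{Low dilution.}
On the honeycomb lattice, the outer edge boundary of the finite side of a bridge is a circuit of the dual triangular lattice. All its edges except the bridge are closed. The number of dual circuits of length $m$ around a given vertex is at most exponential in $m$, so circuits with $m\ge6$ contribute $O(q^5)$. Circuits of length $3$, $4$ and $5$ enclose a path with $0$, $1$ and $2$ edges, respectively. Only the second case gives an odd bridge.

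In that case two edges are open and three are closed. The other side of the bridge is infinite with conditional probability $1-O(q^2)$, by the same circuit bound. There are four placements in which $e$ is the bridge and four in which $e$ is the edge behind it, and these eight events are disjoint. Hence
\[
\theta_O=4p^2q^3+O(q^5),\qquad \theta-\theta_B=8p^2q^3+O(q^5).
\]
A finite cluster containing an edge has at least four closed edges on its outer boundary, so $\theta=p-O(q^4)$. Division gives Eq.~\eqref{eq:series}. \qedhere
\end{itemize}
\end{proof}

No cluster is extensive for $p<p_c$. The giant blossom therefore appears exactly at the geometric percolation threshold.

\section{Theorem on the giant blossom near the percolation threshold}
\label{sec:critical}

\subsection{On choke points}

The parity of a bridge is a nonlocal quantity. We replace the requirement that all bridges be even by a weaker condition that is monotone in $\omega$.

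Let $\Gamma$ be a finite subgraph of $\calH$, and regard all edges outside it as closed. Let $u$ be a vertex and $T$ a set of vertices, and let $A$ be the event $u\conn T$. On $A$, an edge is \emph{red} if it lies on every open path from $u$ to $T$. All self-avoiding open paths from $u$, stopped on reaching $T$, traverse the red edges in the same order and direction.

A \emph{choke point} is a vertex that has exactly two open edges, both of them red. Let $G$ be the event that $A$ occurs without a choke point. This event is increasing, because a choke point of $\omega$ is also one of any smaller configuration in $A$. For $\Gamma=B_R$, $u=o$ and $T=S_R$, we denote these events by $A_R$ and $G_R$, and put $g(R)=\Prob(G_R)$. Note that $G_R\subset G_r$ for $r\le R$.

We say that a blossom \emph{reaches distance $R$} if one of its edges has an endpoint at distance at least $R$ from $o$.

\begin{lemma}
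\label{lem:choke}
Let $e$ be an edge at $o$. Suppose either that $e$ is in an infinite cluster and no odd bridge cuts it off, or that $e$ is in a blossom of a finite odd cluster and this blossom reaches distance $R$. Then $G_R$ occurs. In particular, $\theta_B\le g(R)$ for every $R$.
\end{lemma}

\begin{proof}
In both cases $A_R$ occurs. Suppose there is a choke point, with red edges $f$ and $f'$ in this order. Both are bridges of the whole cluster, and their sides containing $o$ do not meet $S_R$. These two sides differ by the single edge $f$, so one of them has odd size. The edge $e$ either lies in that side or is the corresponding bridge. In the first case of the lemma, $e$ is then cut off by an odd bridge. In the second, Theorem~\ref{thm:tree} shows that $e$ is odd-type or that its blossom is confined to that side. Each is a contradiction.
\end{proof}

The next lemma shows that connections without choke points are rare among all connections. It holds in an arbitrary subgraph, which will allow us to apply it after conditioning on part of the configuration.

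\begin{lemma}
\label{lem:key}
Suppose that $T$ is disjoint from $B_\rho(u)$. Let $F$ be an increasing event that does not depend on the edges of $B_{\rho+1}(u)$. Suppose that $B_\rho(u)$ contains $n$ edge-disjoint annuli around $u$, each of which is crossed by an open path with probability at most $\eta$ for percolation on $\calH$. Then, with $\lambda=1-q^{\Delta-2}$ and any integer $0\le M\le n$,
\begin{equation}
\Prob(G\cap F)\le\left[\lambda^{M+1}+\binom nM\eta^{\,n-M}\right]\Prob(A\cap F).
\label{eq:key}
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be the number of red edges in $B_\rho(u)$.

\begin{itemize}
\item \textbf{Many red edges.}
For each $\omega\in G\cap F$, fix a self-avoiding open path $\gamma$ from $u$ to $T$. Let $V$ be the set of the $N$ vertices at which $\gamma$ arrives along a red edge in $B_\rho(u)$. The path uses two edges at each $v\in V$. There is at least one further open edge at $v$, since otherwise $v$ would be a choke point.

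For $U\subset V$, obtain $\omega^U$ by closing all open edges that touch $U$ and are not on $\gamma$. The path $\gamma$ survives and only edges of $B_{\rho+1}(u)$ change, so $\omega^U\in A\cap F$.

Suppose that $U$ is nonempty, and let $v$ be its first element along $\gamma$. We claim that $v$ is the first choke point of $\omega^U$. Let $f$ be the red edge entering $v$, and let $K$ be the cluster of $u$ in $\omega\setminus f$. Then $f$ is the only open edge leaving $K$, and $U$ lies outside $K$. So no edge touching $K$ has changed. An edge of $K$ is red exactly when it separates $u$ from $f$ within $K$, so no vertex of $K$ has become a choke point. The vertex $v$ has become one, and it is the first vertex outside $K$ on every path. This proves the claim.

Any open edge joining two elements of $V$ is the red edge entering the later one, and so lies on $\gamma$. Therefore $\omega^{U\setminus\{v\}}$ is obtained from $\omega^U$ by opening a nonempty subset of the at most $\Delta-2$ closed edges at $v$.

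Now put $\kappa=(q^{2-\Delta}-1)^{-1}$, so that $1+\kappa=1/\lambda$, and define
\[
\Phi(\omega')=\sum_{(\omega,U):\ \omega^U=\omega'}\Prob(\omega)\,\kappa^{|U|}.
\]
We show that $\Phi(\omega')\le\Prob(\omega')$, by induction on the number of closed edges of $\omega'$. If $\omega'$ has no choke point, only the pair $(\omega',\emptyset)$ can contribute. Otherwise let $v$ be its first choke point. By the claim, every contributing pair has $v$ as the first element of $U$. Removing $v$ from $U$ gives
\[
\Phi(\omega')\le\kappa\sum_{X}\Phi(\omega'\cup X)
\le\kappa\,\Prob(\omega')\left[(1+p/q)^{\Delta-2}-1\right]=\Prob(\omega'),
\]
where $X$ runs over the nonempty sets of closed edges of $\Gamma$ at $v$. Summing over $\omega'\in A\cap F$ yields
\begin{equation}
\mathbb E\left[\lambda^{-N}\,\mathbf 1_{G\cap F}\right]\le\Prob(A\cap F).
\label{eq:expo}
\end{equation}
The part of $G\cap F$ with $N>M$ is thus bounded by the first term of Eq.~\eqref{eq:key}.

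\item \textbf{Few red edges.}
On $A$, double each red edge and apply Menger's theorem. This gives two open paths $\gamma_1,\gamma_2$ from $u$ to $T$ that share only red edges. If $N\le M$, at least $n-M$ of the annuli contain no red edge. In each of these, $\gamma_2$ contains a crossing that is edge-disjoint from $\gamma_1$.

The event $A\cap F$ is certified by $\gamma_1$ together with the open edges not in $B_{\rho+1}(u)$. It therefore occurs disjointly from those $n-M$ crossings. The BK inequality and a sum over the choice of annuli give the second term of Eq.~\eqref{eq:key}. \qedhere
\end{itemize}
\end{proof}

\subsection{On the site-diluted kagome lattice}

The argument in this subsection applies equally to the checkerboard lattice. Let $D(r,R)$ be the event that two edge-disjoint open paths join $B_r$ to $S_R$; for $r\ge R$ it is the sure event. Write $\pi(r,R)$ for its probability and $\pi(R)=\pi(0,R)$. By Menger's theorem, $\pi(R)$ is the probability that $A_R$ occurs with no red edge. This is the monochromatic two-arm, or backbone, probability.

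\begin{theorem}
\label{thm:backbone}
On the site-diluted kagome and checkerboard lattices, there are constants $c,C,C'>0$, depending only on the lattice, with the following properties.
\begin{enumerate}
\item[(a)] For all $p_c<p<1$, we have $\theta_2\le\theta_B\le C\theta_2\le C'\theta^2$. In particular, $\phi_B\le C'\theta$.
\item[(b)] At $p=p_c$, for all $R\ge1$, the probability that a given site at $o$ is in a blossom of an odd cluster, and that this blossom reaches distance $R$, lies between $c\,\pi(R)$ and $C\,\pi(R)$.
\end{enumerate}
\end{theorem}

We need the classical box-crossing estimates for the honeycomb and square lattices~\cite{Kesten82,Kesten87}; see Ref.~\cite{Nolin} for an exposition. They do not rely on conformal invariance. Put $p_1=(1+p_c)/2$. There is an integer correlation length $\xi=\xi(p)$, finite for $p>p_c$ and infinite at $p_c$, such that the following hold uniformly for $p_c\le p\le p_1$.
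\begin{itemize}
\item[(P1)] A rectangle of fixed aspect ratio and sufficiently large width $s$ is crossed lengthwise by an open path with probability at least $c$. For $s\ge\xi$, this probability is at least $1-Ce^{-cs/\xi}$.
\item[(P2)] For some $\eta<1$ and all $1\le r\le\xi$, the annulus $(r,2r)$ is crossed by an open path with probability at most $\eta$.
\end{itemize}

For $s$ a power of two, let $Q(s)$ be the following increasing event. After the deletion of any one edge, there remain an open circuit in the annulus $(s/4,s)$ around $o$ that separates $S_{s/4}$ from $S_s$, and an open path from $S_{s/4}$ to $S_{32s}$. Crossings of a bounded number of rectangles produce two disjoint copies of each structure. By (P1) and the Harris inequality, there is a fixed power of two $s_0\ge8$ such that
\begin{equation}
\Prob(Q(s))\ge\max\{c,\ 1-Ce^{-cs/\xi}\}\qquad(s\ge s_0).
\label{eq:Q}
\end{equation}
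After adjusting the constants, we may assume that $\xi\ge s_0$.

\begin{proposition}
\label{prop:arm}
Uniformly for $p_c\le p\le p_1$ and $1\le R\le\xi(p)$, we have $\pi(R)\le g(R)\le C\pi(R)$.
\end{proposition}

\begin{proof}
The lower bound is immediate. For the upper bound, we classify configurations by the position of the last red edge. Below, $\rho\ge s_0$ is a power of two.

\begin{itemize}
\item \textbf{Gluing.}
We first show that, for $\rho\le R$,
\begin{equation}
g(\rho)\,\pi(8\rho,R)\le C\,g(R).
\label{eq:glue}
\end{equation}
Suppose that $G_\rho$, $Q(\rho)$, $Q(32\rho)$ and $D(8\rho,R)$ all occur. Delete any edge that is not red for $A_\rho$. A path from $o$ to $S_\rho$ survives. It meets the surviving circuit of $Q(\rho)$, and so is joined to $S_{32\rho}$. If $R>32\rho$, it is further joined to the circuit of $Q(32\rho)$, and hence to a surviving path of $D(8\rho,R)$. In either case $o$ remains joined to $S_R$.

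Thus $A_R$ occurs, and each of its red edges is red for $A_\rho$. A choke point for $A_R$ would then be one for $A_\rho$, so $G_R$ occurs. The Harris inequality and Eq.~\eqref{eq:Q} give Eq.~\eqref{eq:glue}.

\item \textbf{Conditioning beyond the last red edge.}
Work in $B_R$. For an oriented edge $f=(u,v)$, let $\Lambda_f$ be the event that $A_R$ occurs and that $f$, traversed from $u$ to $v$, is its last red edge. Suppose that the distance $|u|$ from $o$ satisfies $4\rho\le|u|<8\rho$.

Let $W$ consist of $S_R$ and all vertices joined to it in $\omega\setminus f$. Condition on $W$ and on the states of all edges touching $W$. The edges of the remaining graph $\Gamma=B_R-W$ are still independent, each open with probability $p$. The event $\Lambda_f$ is the intersection of two conditions:
\begin{itemize}
\item[(i)] $f$ is open, $v\in W$, $u,o\notin W$, and no edge is red for the connection from $v$ to $S_R$ in $\omega\setminus f$;
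\item[(ii)] $u\conn o$ in $\Gamma$.
\end{itemize}
Condition (i) is determined by the conditioning. When it holds, $f$ is the only open edge between $\Gamma$ and $W$. A choke point for the connection in (ii) is different from $u$, and is therefore also a choke point for $A_R$. So on $G_R\cap\Lambda_f$ the connection in (ii) has no choke point.

Apply Lemma~\ref{lem:key} in $\Gamma$ with $T=\{o\}$. For $F$ take $G_\rho$, with the edges touching $W$ frozen. This event is increasing, and it depends only on edges of $B_\rho$, which is disjoint from $B_{\rho+1}(u)$. For the annuli take $(4^j,2\cdot4^j)$ with $j\ge0$ and $2\cdot4^j\le\rho$. There are $n\ge\log_4(\rho/2)$ of them, and (P2) applies to each.

Choose $M=\lfloor\varepsilon n\rfloor$, where $\varepsilon>0$ is fixed so that $(\mathrm e/\varepsilon)^\varepsilon\eta^{1-\varepsilon}<1$. Since $\binom nM\le(\mathrm e/\varepsilon)^{\varepsilon n}$, and since $\lambda$ is bounded away from one for $p\le p_1$, the bracket in Eq.~\eqref{eq:key} is at most $C\rho^{-\alpha}$ for some $\alpha>0$. Using $G_R\subset G_\rho$ and averaging over the conditioning, we obtain
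\begin{equation}
\Prob(G_R\cap\Lambda_f)\le C\rho^{-\alpha}\,\Prob(G_\rho\cap\Lambda_f).
\label{eq:last}
\end{equation}

\item \textbf{Summing over scales.}
The events $\Lambda_f$ are disjoint. For $|u|<8\rho$, each implies $D(8\rho,R)$, by Menger's theorem applied at $v$. That event does not depend on the edges of $B_{8\rho}$, so it is independent of $G_\rho$. Equations~\eqref{eq:last} and~\eqref{eq:glue} give
\[
\sum_{f:\ 4\rho\le|u|<8\rho}\Prob(G_R\cap\Lambda_f)
\le C\rho^{-\alpha}g(\rho)\,\pi(8\rho,R)\le C\rho^{-\alpha}g(R).
\]
Fix a power of two $\rho_0\ge s_0$, independent of $p$ and $R$, so large that the right-hand sides sum to at most $g(R)/2$ over $\rho=\rho_0,2\rho_0,4\rho_0,\dots$.

In the remaining configurations of $G_R$, either there is no red edge or the last one has $|u|<4\rho_0$. In both cases $D(4\rho_0,R)$ occurs. Hence
\[
g(R)\le\pi(4\rho_0,R)+g(R)/2 .
\]
Finally, choose $k$ so that $B_{4\rho_0}$ stays connected within $B_k$ after any one edge is deleted. If all edges of $B_k$ are open, then $D(4\rho_0,R)$ implies $D(0,R)$. The Harris inequality gives $\pi(4\rho_0,R)\le C\pi(R)$, which completes the proof. \qedhere
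\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:backbone}]
\mbox{}
\begin{itemize}
\item \textbf{Above the threshold.}
Let $p_c<p\le p_1$, and let $\rho$ be the largest power of two not exceeding $\xi$. If $D(0,\rho)$ and all the events $Q(32^j\rho)$, $j\ge0$, occur, then their circuits and paths join $o$ to infinity after any single deletion. By Eq.~\eqref{eq:Q}, the product of the probabilities of the $Q(32^j\rho)$ is bounded below uniformly in $p$. So $\Prob(\calN)\ge c\,\pi(\rho)\ge c\,\pi(\xi)$. Together with Lemma~\ref{lem:choke}, Proposition~\ref{prop:arm} and Eq.~\eqref{eq:basic}, this gives
\begin{equation}
\theta_2\le\theta_B\le g(\xi)\le C\pi(\xi)\le C'\theta_2 .
\label{eq:chain}
\end{equation}
For $p\ge p_1$, the bound $\theta_B\le C\theta_2$ is trivial, because $\Prob(\calN)$ is increasing in $p$ and positive at $p_1$. Lastly, the BK inequality gives $\Prob(\calN)\le\pi(R)\le\Prob(A_R)^2$ for every $R$. Letting $R\to\infty$ yields $\theta_2\le\theta^2/p^2$, which proves (a).

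\item \textbf{At the threshold.}
The upper bound in (b) is Lemma~\ref{lem:choke} combined with Proposition~\ref{prop:arm}. For the lower bound it suffices to treat $R\ge s_0$. Let $e$ be the given site, $h$ another edge at $o$, and $\rho$ the largest power of two not exceeding $R$. Fix $k$ so that $B_1$ stays connected within $B_k$ after any two edges are deleted.

Consider the event that all edges of $B_k$ other than $h$ are open and that $D(1,R)$, $Q(\rho)$ and $Q(32\rho)$ occur. It does not depend on $h$, and its probability is at least $c\,\pi(R)$. On this event, whatever the state of $h$, the edge $e$ is not a bridge and $o$ stays joined to $S_{32\rho}$ after any single deletion. Take an edge $e'$ of an open circuit provided by $Q(32\rho)$. It lies beyond distance $R$ and is not a bridge, and no bridge separates it from $e$. By Theorem~\ref{thm:tree}, $e$ and $e'$ are in the same blossom if their cluster is odd.

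That cluster is almost surely finite at $p_c$~\cite{Kesten82}, and changing the state of $h$ changes its size by exactly one. It is therefore odd with conditional probability at least $\min(p,q)$. \qedhere
\end{itemize}
\end{proof}

\subsection{Generalizations and connection to earlier mathematical results}

Lemmas~\ref{lem:choke} and~\ref{lem:key} do not use planarity, and they give a qualitative version of Theorem~\ref{thm:backbone} in three dimensions. The one further input is that there is no infinite cluster at $p_c$. This is classical for the two planar parents~\cite{Kesten82}. For the diamond and Laves lattices we take it from the recent preprint~\cite{OpenAI}, which proves it for bond percolation on every infinite, connected, locally finite, quasi-transitive graph with $p_c<1$. Only the three-dimensional case of the first assertion below depends on that preprint.

\begin{theorem}
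\label{thm:vanish}
On each of the four lattices, $\phi_B\to0$ as $p\downarrow p_c$, while $\phi_O$ stays bounded away from zero.
\end{theorem}

\begin{proof}
Given $\varepsilon>0$, choose $M$ so that $\lambda^{M+1}\le\varepsilon$ for all $p\le(1+p_c)/2$. Since there is no infinite cluster at $p_c$, we can choose $n=M+1$ disjoint annuli around $o$, each crossed at $p_c$ with probability less than $\varepsilon/(M+1)$. By continuity, the same bound holds for $p$ close to $p_c$. Lemma~\ref{lem:key}, with $F$ the sure event, gives $g(R)\le2\varepsilon\,\Prob(A_R)$ for all large $R$. Lemma~\ref{lem:choke} and Eq.~\eqref{eq:basic} then give $\phi_B\le2\varepsilon/p$.

For the second assertion, let $e=\{o,u\}$, and let $w\ne o$ be another neighbor of $u$. Since $\calH-\{u,w\}$ is connected, it contains a finite set $J$ of edges that connects all the remaining neighbors of $u$ and $w$ to one another. Take any configuration with $o\conn\infty$. Open the edges of $J$, the edge $e$ and the edge $\{u,w\}$, and close all other edges at $u$ and $w$. Then $o$ is still joined to infinity, and $e$ is an odd bridge. Only a fixed finite set of edges has been modified, so $\theta_O\ge c\,\Prob(o\conn\infty)\ge c\,\theta$ uniformly for $p$ near $p_c$.
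\end{proof}

Near the threshold, the number of blossoms therefore remains proportional to the size of the cluster, while the largest of them holds a vanishing share. On the kagome and hyperkagome lattices, Theorem~\ref{thm:monomer} shows that the monomer is then almost always outside the giant blossom. At low dilution on the kagome lattice, Eq.~\eqref{eq:series} shows that it is almost always inside.

Theorems~\ref{thm:tree} and~\ref{thm:monomer} are short consequences of known results, namely the theorem of Sumner and Las Vergnas and the count of perfect matchings of line graphs in Refs.~\cite{EZ,YZ}. Our main contribution is Theorems~\ref{thm:limit}--\ref{thm:vanish}. Among the tools, gluing by circuits and bounding two arms by the square of one arm are standard in planar percolation~\cite{Kesten87,Nolin}. The surgery in Lemma~\ref{lem:key} belongs to the family of local modification arguments exemplified by Ref.~\cite{AG}. The closest geometric results we know are numerical studies of the pieces left when \emph{all} bridges of a critical cluster are deleted, which find the fractal dimension of the backbone~\cite{Xu,EWF}. Blossoms arise by deleting only the odd bridges, and Theorem~\ref{thm:backbone} shows that keeping the even ones changes only constant factors.

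Theorem~\ref{thm:backbone} identifies the blossom exponents with the backbone exponents of the same lattice, whenever either exist, without assuming their values. For site percolation on the triangular lattice, the two-arm exponent is the transcendental number $x_2=0.35666\ldots$ found by Nolin, Qian, Sun and Zhuang~\cite{NQSZ}, while $\nu=4/3$ and $\beta=5/36$~\cite{SW}. If these values hold for the kagome lattice, as universality predicts, then Eq.~\eqref{eq:chain} and the usual near-critical scaling give
\[
\theta_B\sim(p-p_c)^{0.4755\ldots},\qquad \phi_B\sim(p-p_c)^{0.3366\ldots},
\]
and critical blossoms have fractal dimension $2-x_2=1.6433\ldots$. These numerical values are conditional on universality, whereas Theorem~\ref{thm:backbone} is not. Whether $\theta_B\le C\theta_2$ also holds on the pyrochlore and hyperkagome lattices remains open.

\end{document}
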